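\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Asymptotically Free Mimetic Gravity without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mimetic gravity with a gravitational constant that vanishes at a limiting curvature is solved near this limit without any symmetry. The general analytic solution loses its shear and is labelled by a limiting three-metric and a conserved symmetric tensor. Its curvature is bounded if and only if this metric is flat. The nonsingular Friedmann and Kasner universes thus belong to a family with three arbitrary functions of space. For long wavelengths of any amplitude and a positive cosmological constant, we show that these solutions exist for all times and obey a universal curvature bound. With a suitable cosmological-like term they continue through a de Sitter horizon to causally geodesically complete space-times.
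\end{abstract}

\section{Introduction}

In \cite{AF} the mimetic field of \cite{mimetic}, a scalar which obeys
\begin{equation}
g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}=1,
\end{equation}
was used to make the gravitational constant a function of $\Box\phi$ with a zero at a limiting value $\kappa_0$. The flat Friedmann and Kasner universes of this theory end in a de Sitter stage with bounded curvature invariants. The same mechanism gives a regular black hole \cite{Remnants}. In \cite{Nonflat} the action was completed so that its equations stay of second order for an arbitrary metric, and curved Friedmann and Bianchi universes were studied. Linear perturbations were examined in \cite{Russ}, and a related theory limiting the shear was proposed in \cite{Sak}; see \cite{Review} for a recent survey. To our knowledge, all nonlinear solutions found so far in the asymptotically free theory are homogeneous or spherically symmetric.

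Bounded invariants, moreover, do not yet remove a singularity. A flat de Sitter stage is geodesically incomplete \cite{BGV}, and it can be continued only if the de Sitter metric is approached fast enough. Criteria for this are known for homogeneous metrics \cite{YQ},\cite{NY},\cite{GLQ}. In \cite{Nonflat} the Friedmann solution was joined to its time reverse along the horizon, as had been done for de Sitter space in \cite{AG}.

In this paper we will drop all symmetry assumptions. We work with the second order action of \cite{Nonflat}, analytic data, and mimetic dust as the only matter. We first construct the general solution near the limiting curvature, and show that long wavelength data of any amplitude evolve into it. We then determine exactly which of these solutions have bounded curvature. Finally we continue them to complete space-times. The first two steps apply to the very functions $f$ and $\Lambda$ of \cite{AF}. The last one needs a different $\Lambda$, and we show by an example that it fails for the original choice. The idea of labelling inhomogeneous solutions by asymptotic data is taken from General Relativity \cite{Star},\cite{KR},\cite{Rendall}.

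\section{Action and running couplings}

We consider the action of \cite{Nonflat} without its optional potential for the spatial curvature,
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\left(-fR-(f-1)\tilde R-2\Lambda+\lambda\left(g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}-1\right)\right),
\end{equation}
where $f$ and $\Lambda$ are even functions of $\kappa=\Box\phi$ and
\[
\tilde R=(2R_{\mu\nu}-g_{\mu\nu}R)\phi^{,\mu}\phi^{,\nu}-(\Box\phi)^2+\phi^{;\mu\nu}\phi_{;\mu\nu}
\]
is the scalar curvature of the surfaces of constant $\phi$. The term with $\tilde R$ is absent in \cite{AF}. It cancels the higher derivatives and leaves the flat homogeneous solutions unchanged.

We write $G=1/f$ for the running gravitational constant and choose units with $G(0)=\kappa_0=1$. Let $\Lambda_0=\Lambda(0)\ge0$, $y=1-\kappa^2$, and
\begin{equation}
F=\int_0^\kappa f\,d\kappa,\quad U=\kappa F-\tfrac23\kappa^2f+\Lambda,\quad E=\kappa U'-U+\Lambda_0,\quad W=G-\kappa G'.
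\end{equation}
Two choices will be treated together. \emph{Model A} has $G=y$ and $\Lambda=\Lambda_0+\frac23\kappa^2(f-1)$, so that
\begin{equation}
U'=\frac{\kappa}{y}+\artanh\kappa-\frac43\kappa,\qquad E=\kappa^2\left(\frac1y-\frac23\right).
\end{equation}
For $\Lambda_0=0$ this is the choice of \cite{AF}. \emph{Model B$_m$}, with $0\le m<\frac12$, has
\begin{equation}
G=y^{1+m},\qquad U'=\frac23F,\qquad E=\frac{y^{-m}-1}{3m},
\end{equation}
where the second equation defines $\Lambda$, and $E=-\frac13\ln y$ for $m=0$. Thus B$_0$ differs from A only in $\Lambda$. The relation $U'=\frac23F$ is the one for which the scalar mode on a Friedmann background is frozen \cite{Russ}. In formulae common to both models we set $m=0$ for A. In all cases
\begin{equation}
f=1+O(\kappa^2),\qquad\Lambda=\Lambda_0+O(\kappa^4),\qquad W=y^m\left(1+(1+2m)\kappa^2\right).
\end{equation}

\section{The synchronous frame}

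Take $t=\phi$ and $ds^2=dt^2-\gamma_{ik}dx^idx^k$. Let $K$ be the matrix $\kappa^i_k=\frac12\gamma^{il}\dot\gamma_{lk}$, whose trace is $\kappa$. A tilde on a matrix denotes its traceless part, and unit matrices are not written. The spatial and mixed field equations are (\cite{Nonflat}, equations (16) and (19))
\begin{align*}
-\frac1{\sqrt\gamma}\,\partial_t\left(\sqrt\gamma\,(fK+Z)\right)-\frac12\left(fR+(f-1)\,{}^3\!R+2\Lambda\right)&={}^3\mathrm{Ric},\\
f\left(D_k\kappa^k_i-\partial_i\kappa\right)+\kappa^k_i\partial_kf+\partial_iZ&=0,
\end{align*}
where $Z=\frac12f'(\kappa^2+\tr K^2)-\Lambda'$ and $-R=2\dot\kappa+\kappa^2+\tr K^2+{}^3\!R$. The $0-0$ equation only defines $\lambda$, and the equation for $\phi$ then follows from the Bianchi identity.

Introduce $L=\frac12f\tr\tilde K^2-U$ and the momentum $P=\partial L/\partial K=fK+Z-F$. Its traceless part and its mean eigenvalue $p$ are
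\begin{equation}
\tilde P=f\tilde K,\qquad -p=U'(\kappa)+\tfrac12G'(\kappa)\,s,\qquad s\equiv\tr\tilde P^2. \label{leg}
\end{equation}
With $\mathcal G$ the Einstein tensor of $\gamma$ in mixed components, the equations become
\begin{gather}
\dot\gamma=2\gamma K,\qquad \dot P+\kappa P=L-\mathcal G, \label{ev}\\
D_kP^k_i=0. \label{con}
\end{gather}
It is enough to impose (\ref{con}) at one time, or in the limit $t\to-\infty$ after multiplication by $\sqrt\gamma$. Indeed, (\ref{ev}) and $D_k\mathcal G^k_i=0$ give
\begin{equation}
\partial_t\left(\sqrt\gamma\,D_kP^k_i\right)=\sqrt\gamma\left(\partial_iL-\tr(PD_iK)\right)=0. \label{prop}
\end{equation}
We will follow expanding solutions, $0<\kappa<1$, which have the limiting curvature in their past. Every statement about them becomes a statement about collapse under $t\to-t$.

\section{Friedmann and Kasner universes}

The inhomogeneous problem requires uniform estimates for the flat homogeneous solutions, which we now derive.

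\textbf{Evolution.} For $\mathcal G=0$ the density of mimetic dust is
\begin{equation}
\Xi=L-\tr(PK)=E-\Lambda_0-\tfrac12Ws.
\end{equation}
Since $d\Xi=-\tr(K\,dP)$, equations (\ref{ev}) give $\dot\Xi=-\kappa\Xi$ and $\partial_t\tilde P=-\kappa\tilde P$. Denoting by $v$ the volume relative to a moment $t_*$, we obtain
\begin{equation}
\tilde P=\frac{\tilde P_*}{v},\qquad E(\kappa)=\Lambda_0+\frac{\Xi_*}{v}+\frac{W(\kappa)s_*}{2v^2}. \label{fr}
\end{equation}
We call the pair $(\Xi,s)$ \emph{admissible} if $\Xi\ge0$ and $s>0$. In B$_m$ with $m>0$ we also admit $s=0$, $\Xi>0$, which is the Friedmann case. A pair of functions of $x$ is admissible if its values lie in a compact set of admissible pairs.

Because $E/\kappa^2$ increases, $E'/E\ge2/\kappa$, and therefore
\begin{equation}
\omega\equiv\frac{E'}{E}-\max\left(0,\frac{W'}{W}\right)\ge\frac2\kappa-\frac{2(1+2m)\kappa}{1+(1+2m)\kappa^2}\ge\frac1{(1+m)\kappa}.
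\end{equation}
In particular $E/W$ increases from $0$ to $\infty$. The region $\mathcal D$ defined by $0<\kappa<1$ and $E\ge\frac12Ws$ is thus, at fixed $s$, an interval in $\kappa$. On it
\begin{equation}
-\kappa\,\frac{\partial p}{\partial\kappa}=E'-\tfrac12W's\ge\omega E>0. \label{hess}
\end{equation}
Hence (\ref{leg}) has an inverse $K(P)$, holomorphic near the image of any compact part of $\mathcal D$. For admissible data (\ref{fr}) has exactly one root $\kappa(v)\in(0,1)$. It decreases with $v$, and $\dot v=\kappa v$ gives a solution for all $t$.

If $\Lambda_0>0$, define $H$ by $E(3H)=\Lambda_0$. Then $\kappa\ge3H$, and (\ref{fr}) gives
\begin{equation}
K=H+O(e^{-3Ht}),\qquad t\to+\infty. \label{late}
\end{equation}

\textbf{Curvature bound.} From (\ref{fr}) we have $(E'-\frac12W's)\dot\kappa=-\kappa(\Xi+Ws)$, and $\Xi+Ws\le2E$. Using (\ref{hess}) we find
\begin{equation}
|\dot\kappa|\le\frac{2\kappa}{\omega},\qquad\tr\tilde K^2\le\frac{2G^2E}{W},\qquad\partial_t\tilde K=\left(\frac{G'}{G}\dot\kappa-\kappa\right)\tilde K.
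\end{equation}
In each model $1/\omega$ and $(G^2E/W)^{1/2}$ are $O(\sqrt y)$ as $y\to0$, while $G'/G=O(1/y)$. So $K$ and $\dot K$ are bounded. Let $|\mathrm{Riem}|$ be the Euclidean norm of the components of the Riemann tensor in a comoving orthonormal frame. For all admissible homogeneous solutions
\begin{equation}
|\mathrm{Riem}|\le\mathcal R, \label{bound}
\end{equation}
where $\mathcal R$ depends only on the model.

\textbf{The limiting curvature.} Near $\kappa=1$ the appropriate variables are
\begin{equation}
a=e^{t/3},\qquad Q=a^3P,\qquad\rho=-\tfrac13\tr Q,\qquad\sigma=\tr\tilde Q^2,
\end{equation}
and (\ref{leg}) reads
\begin{equation}
U'(\kappa)=\rho\,a^{-3}+(1+m)\,\kappa\,y^m\sigma\,a^{-6},\qquad\tilde K=y^{1+m}a^{-3}\tilde Q. \label{inv}
\end{equation}
Let $Q$ vary in a small complex neighborhood of a compact set on which $(\rho,\sigma)$ is admissible. We will show that for small $a$ there is a solution, holomorphic in $Q$, with
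\begin{equation}
K-\tfrac13=O(a^N),\qquad a^3L=O(a^2). \label{decay}
\end{equation}
Here $N=3$ in A, $N=3/m$ in B$_m$ with $m>0$, and $N$ is arbitrarily large in B$_0$.

In model A put $y=a^6z$. Multiplied by $a^6$, equation (\ref{inv}) becomes
\[
\frac\kappa z+a^6\left(\ln(1+\kappa)-\tfrac12\ln z-3\ln a-\tfrac43\kappa\right)=\rho a^3+\kappa\sigma .
\]
As $a\to0$ it tends uniformly to $1/z=\sigma$. By Rouch\'e's theorem it has one root near $1/\sigma$, holomorphic in $Q$. Then $1-\kappa=O(a^6)$, $\tilde K=a^3z\tilde Q$ and $L=O(|\ln a|)$.

In B$_m$ with $m>0$, integration term by term gives $U'=\mathrm{const}+y^{-m}(1+y\chi(y))/3m$, with $\chi$ holomorphic at zero. Put $y^m=a^3z$. The limiting equation
\[
\frac1{3mz}=\rho+(1+m)\sigma z
\]
has exactly one positive root, which is simple, so the same argument applies. Now $y=O(a^{3/m})$, $\tilde K=yz\tilde Q$, $a^3Gs=yz\sigma$, and $U$ is bounded.

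In B$_0$ the equation is
\[
y=(1+\kappa)^2\exp\left(-3\rho a^{-3}-3\kappa\sigma a^{-6}\right),\qquad\kappa=\sqrt{1-y}.
\]
On a small disc around $y=0$ we have $\mathrm{Re}(\kappa\sigma)\ge c>0$. For small $a$ the right hand side is therefore a contraction of this disc, and $y=O(\exp(-ca^{-6}))$. The function $U=\Lambda_0+\frac23\kappa\ln(1+\kappa)+\frac13(1-\kappa)\ln y$, with $\ln y$ read off from the same equation, is bounded.

This proves (\ref{decay}). The three equations also show that every real root with $\kappa\to1$ lies on the branch just found. Since $K$ and $L$ depend only on $e^{-t}Q$, Cauchy's estimates extend (\ref{decay}) to all derivatives with respect to $t$ and $Q$.

Every admissible homogeneous solution reaches this regime. Going to the past, $\kappa$ grows and $v\to0$ exponentially. For $m=0$ we have $E\le1/y$ and $W\ge1$, so (\ref{fr}) gives $y=O(v^2)$. For $m>0$ we have $E\le y^{-m}/3m$ and $W\ge y^m$, so $y^m=O(v)$. In both cases $K-\frac13=O(v)$, and hence $\gamma/a^2$ and $v/a^3$ have positive limits. Also $vL\to0$, because $U$ is bounded in B$_m$, while in A it is $O(|\ln y|)$ with $1/y=O(v^{-2})$. From
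\[
\Xi_*=vL-\tr(\tilde K\tilde P_*)-\kappa vp
\]
we get $-vp\to\Xi_*$. Thus $Q$ has an admissible limit. Conversely, a homogeneous solution that starts from an admissible $Q$ at $t=-\infty$ has $a^3\Xi\to\rho$ and $a^6s\to\sigma$, so it is admissible. All these estimates are uniform on compact sets of data.

\section{Control of the spatial gradients}

A function on $\mathbb R^3$ will be called \emph{uniformly analytic} if it extends to a bounded holomorphic function on a strip $|\mathrm{Im}\,x^k|<r$. Periodic analytic functions are examples. We need a form of the Cauchy--Kovalevskaya theorem that works on infinite time intervals. The proof is a variant of the standard majorant argument (cf. \cite{Nishida},\cite{Metivier}).

Consider, on an interval beginning at $t_0\ge-\infty$, the system
\begin{equation}
\dot u=-\Gamma u+w(t)\left(\mathcal A(t,u)+\epsilon\,\mathcal B^k(t,u)\,\partial_ku\right). \label{sys}
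\end{equation}
Here $w>0$ is continuous, with $T=\int w\,dt\le T_0<\infty$. The matrix $\Gamma$ is constant, diagonal and non-negative, and it vanishes if $t_0=-\infty$. Let $\bar u(t,x)$ be a bounded solution for $\epsilon=0$ on the whole interval, with a uniformly analytic initial value. Suppose that $\mathcal A$ and $\mathcal B^k$ are continuous in $t$, and are holomorphic and uniformly bounded within a complex distance $d$ of the values $\bar u(t,x)$, $x\in\mathbb R^3$.

\textbf{Lemma.} \emph{Let $u(t_0)-\bar u(t_0)$ be holomorphic and bounded by $\delta$ in a fixed strip. If $\delta+\epsilon T$ is small enough, (\ref{sys}) has a unique uniformly analytic solution on the whole interval, and $u-\bar u=O(\delta+\epsilon T)$ uniformly in a narrower strip. The constants depend on $T$ only through $T_0$.}

To prove this, apply Gronwall's inequality to $\bar u(t,x)-\bar u(t,\mathrm{Re}\,x)$. It shows that $\bar u$ is holomorphic in a strip of some width $r$, where it stays within $d/2$ of its real values. Put $\tau=\int_{t_0}^tw\,dt$ and $r_\tau=\frac r2e^{-\tau/T}$, and define
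\[
\|z\|=\sum_\alpha z_\alpha,\qquad z_\alpha=\frac1{\alpha!}\sup_{t,\;x\in\mathbb R^3}r_\tau^{|\alpha|}\,|\partial^\alpha z|,\qquad\|z\|_\nu=\|e^{-\nu\tau}z\|.
\]
The Leibniz rule gives $\|zz'\|_\nu\le\|z\|\,\|z'\|_\nu$. A function bounded by $M$ in the strip has norm at most $8M$. Conversely, $\|z\|$ bounds $z$ in the strip of width $r/2e$. It follows that the Taylor series of $\mathcal A(t,\bar u+z)$ and $\mathcal B^k(t,\bar u+z)$ in $z$ converge for $\|z\|\le d/4$. They define bounded maps with a Lipschitz constant $M'$ that is the same for all $\nu\ge0$.

The operator $Jz=\int_{t_0}^te^{-\Gamma(t-t')}w(t')z(t')\,dt'$ satisfies
\begin{equation}
\|Jz\|_\nu\le\frac1\nu\|z\|_\nu,\qquad\|J(z'\partial_kz)\|\le\frac{2eT}{r}\|z'\|\,\|z\|. \label{J}
\end{equation}
The first inequality holds because $r_\tau$ decreases. For the second we use
\[
\frac{|\partial^\alpha(z'\partial_kz)|}{\alpha!}\le\frac{|\alpha|+1}{r_\tau^{|\alpha|+1}}\sum_{\beta\le\alpha}z'_{\alpha-\beta}\,z_{\beta+e_k},\qquad\int_0^\tau\frac{|\alpha|+1}{r_{\tau'}^{|\alpha|+1}}\,d\tau'\le\frac{T}{r_\tau^{|\alpha|+1}},
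\]
multiply by $r_\tau^{|\alpha|}$ and sum over $\alpha$. The difference $z=u-\bar u$ must solve
\[
z=e^{-\Gamma(t-t_0)}z(t_0)+J\left[\mathcal A(\bar u+z)-\mathcal A(\bar u)\right]+\epsilon J\left[\mathcal B^k(\bar u+z)\,\partial_k(\bar u+z)\right].
\]
Take $\nu=4M'$, so that the second term has Lipschitz constant $\frac14$ in $\|\cdot\|_\nu$. The two norms differ at most by the factor $e^{\nu T_0}$. By (\ref{J}) the size and the Lipschitz constant of the third term are then $O(\epsilon T)$, and the first term is $O(\delta)$. So the right hand side is a contraction of the ball $\|z\|_\nu\le\frac d4e^{-\nu T_0}$, and its fixed point is $O(\delta+\epsilon T)$. Any uniformly analytic solution lies in such a ball on a short enough interval, which gives uniqueness. The iteration preserves reality, and the lemma is proved.

\section{Asymptotic freedom and the fate of an inhomogeneous universe}

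Write $\gamma=\epsilon^{-2}a^2\hat\gamma$. The constant $\epsilon$ sets the physical scale of the inhomogeneities. It does not affect their amplitude or the constraint (\ref{con}). All data below are uniformly analytic, with a uniformly positive metric. Equations (\ref{ev}) become
\begin{equation}
\partial_t\hat\gamma=2\hat\gamma\left(K-\tfrac13\right),\qquad\partial_tQ=(1-\kappa)Q+a^3L-a\,\epsilon^2\hat{\mathcal G}. \label{hat}
\end{equation}
We take as unknowns the symmetric matrices $\hat\gamma$, $\hat\gamma Q$ and $q_k=\epsilon\,\partial_k\hat\gamma$. The equation for $q_k$ is $\epsilon\,\partial_k$ of the first equation in (\ref{hat}), so the definition of $q_k$ is preserved in time. Schematically,
\[
\epsilon^2\hat{\mathcal G}=\epsilon\,c_1(\hat\gamma)\,\partial q+c_2(\hat\gamma)\,qq .
\]
By (\ref{decay}), for small $a$ this is a system of the form (\ref{sys}) with $\Gamma=0$ and $w=a$. The weight is integrable at $t=-\infty$, which expresses the decoupling of neighboring points when $G$ vanishes.

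\textbf{The general solution near the limit.} \emph{Let $h$ be any metric and $Q_\infty$ any $h$-symmetric, divergence-free tensor with admissible $(\rho,\sigma)$. For sufficiently negative $t$ there is exactly one uniformly analytic solution on the branch (\ref{decay}) with $(\hat\gamma,Q)\to(h,Q_\infty)$ uniformly in a strip. It satisfies $G\to0$ and}
\begin{equation}
K=\tfrac13+O(a^N),\qquad\hat\gamma=h+O(a^N), \label{asy}
\end{equation}
\emph{and these estimates hold for all derivatives with respect to $t$ and $x$.}

Indeed, choose the interval $(-\infty,t_1]$ with $t_1$ so negative that $T=3a(t_1)$ is small. The system without its derivative terms then has a solution that stays close to the data $(h,Q_\infty,\epsilon\,\partial h)$. The lemma applies with $\delta=0$, and no smallness of $\epsilon$ is needed. The constraint holds by (\ref{prop}), since $\sqrt\gamma\,D_kP^k_i$ tends to zero. Estimates (\ref{asy}) follow from (\ref{decay}) and (\ref{hat}). Spatial derivatives are controlled by Cauchy's estimates, and time derivatives by differentiating (\ref{hat}) repeatedly. The argument also covers data sufficiently close to admissible ones.

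The pair $(h,Q_\infty)$ has twelve components, subject to three constraints and three coordinate transformations. The six free functions are as many as in the Cauchy problem for two graviton polarizations and dust.

\textbf{The whole history.} \emph{Prescribe $(\hat\gamma,Q)$ either at $t=-\infty$, as above, or at a finite time. In the second case let the data satisfy (\ref{con}), let $\kappa$ lie in a compact part of $(0,1)$, and let $(\Xi,s)$ be admissible. If $\Lambda_0>0$ and $\epsilon$ is small enough, the solution exists for all $t$. It has limits $(h,Q_\infty)$ and obeys (\ref{asy}) as $t\to-\infty$, and $K\to H$ as $t\to+\infty$. The same holds for all nearby analytic data satisfying the constraint. If $\Lambda_0=0$, the solution exists from $t=-\infty$ up to any prescribed time.}

As the reference $\bar u$ we take, at each point $x$, the homogeneous solution with the data given at that point, together with $q_k=0$. It differs from the actual data only in $q_k=O(\epsilon)$. We divide the time axis into three parts by an early time $t_1$ and a late time $t_2$, both independent of $\epsilon$.

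On $(-\infty,t_1]$ the hypotheses of the lemma hold by Section 4, with $w=a$. On $[t_1,t_2]$ the reference stays in a compact part of $\mathcal D$, and they hold with $w=1$. On both intervals $\Gamma=0$, so the lemma can be used in either direction of time.

For $t\ge t_2$ let $P_H=-U'(3H)$ be the momentum at $K=H$. At this point $L-\kappa P=E-\Lambda_0=0$. Its first variation is $\tr(P_H\,\delta K)-P_H\,\delta\kappa-3H\,\delta P=-3H\,\delta P$. Therefore
\[
L-\kappa P=-3H(P-P_H)+\mathcal N(P-P_H),
\]
where $\mathcal N$ is holomorphic and vanishes to second order. With $b=e^{Ht}$, $\check\gamma=\epsilon^2\gamma/b^2$ and $Y=b(P-P_H)$ we obtain
\begin{equation}
\partial_t\check\gamma=2\check\gamma(K-H),\qquad\partial_tY=-2HY+b\,\mathcal N(Y/b)-b^{-1}\epsilon^2\check{\mathcal G}.
\end{equation}
For bounded $Y$, both $K-H$ and $b\,\mathcal N(Y/b)$ are $O(1/b)$. In the variables $\check\gamma$, $\check\gamma Y$ and $\epsilon\,\partial_k\check\gamma$ this is again (\ref{sys}), now with $w=1/b$ and with $\Gamma=2H$ on the second variable. By (\ref{late}) the reference is bounded and its $\check\gamma$ is uniformly positive.

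We apply the lemma successively on these intervals, starting from the time at which the data are given. Each step returns an error $O(\epsilon)$ in a fixed strip, which serves as $\delta$ for the next. A small change of the data only adds to $\delta$. The limits at $t=-\infty$ exist because $w$ is integrable, and (\ref{asy}) follows as before. For $\Lambda_0=0$ the third step is omitted. This proves the statement. Read with $t\to-t$, it says that a collapse with large inhomogeneities of long wavelength reaches $|\kappa|=\kappa_0$ at every point, and that its shear dies out.

\textbf{Bounded curvature.} \emph{A solution obeying (\ref{asy}) has bounded curvature invariants as $t\to-\infty$ if and only if $h$ is flat. For the solutions with asymptotic data $h_{ik}=\delta_{ik}$ and small enough $\epsilon$, we have $|\mathrm{Riem}|\le2\mathcal R$ throughout the history constructed above.}

By the Gauss, Codazzi and Ricci equations, the frame components of the Riemann tensor are linear in ${}^3\mathrm{Riem}$, $DK$, $\dot K$ and products $KK$. Inserting (\ref{asy}) we find
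\begin{equation}
\mathrm{Riem}=\mathrm{Riem}_{\rm dS}+\frac{\epsilon^2}{a^2}\,\mathrm{Riem}[h]+O(a^{N-2}), \label{riem}
\end{equation}
where the first term belongs to de Sitter space with Hubble constant $\frac13$. The second term has only spatial components. The Kretschmann scalar is therefore $\epsilon^4a^{-4}|\mathrm{Riem}[h]|^2+O(a^{-2})$, and it diverges at every point where $h$ is curved. If $h$ is flat, the curvature tends to the de Sitter value.

Now let $h_{ik}=\delta_{ik}$. On the first interval ${}^3\mathrm{Riem}=O(\epsilon^2a^{N-2})$ and $DK=O(\epsilon a^{N-1})$. On the other two these quantities are $O(\epsilon^2)$ and $O(\epsilon)$. By the lemma and the equations of motion, $K$ and $\dot K$ differ from their reference values by $O(\epsilon)$, uniformly in $t$ and $x$. Then (\ref{bound}) gives $|\mathrm{Riem}|\le\mathcal R+O(\epsilon)$, as claimed. The required wavelength depends on the data, but the bound does not.

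The solutions of bounded curvature are thus labelled by divergence-free symmetric tensors on flat space, which contain three free functions. The flat Friedmann and Kasner universes correspond to constant tensors. The general periodic tensor is
\begin{equation}
(Q_\infty)_{ik}=-\bar\rho\,\delta_{ik}-\tfrac32\left(\delta_{ik}-\partial_i\partial_k\Delta^{-1}\right)(\rho-\bar\rho)+Q^{TT}_{ik},
\end{equation}
where $\rho(x)$ is an arbitrary density profile with mean $\bar\rho$, and $Q^{TT}$ is transverse and traceless. For $\rho>0$ it is always admissible in B$_m$ with $m>0$. In A and B$_0$ it is admissible whenever its traceless part has no zeros.

The restriction to flat $h$ matters even for small perturbations. For a periodic function $\psi(x^1)$ and constants $c_i$, the data
\[
h=\diag\left(1,e^{2\psi},e^{-2\psi}\right),\qquad Q_\infty=\diag\left(c_1+(c_2-c_3)\psi,\;c_2,\;c_3\right)
\]
satisfy the constraint. For small $\psi$ they are arbitrarily close to those of a Kasner universe, but their curvature is unbounded unless $\psi$ is constant.

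\section{Geodesic completeness}

We now set $h_{ik}=\delta_{ik}$ and absorb $\epsilon$ into $x$, so that $\gamma_{ik}=a^2(\delta_{ik}+\eta_{ik})$. We will show the following.

\emph{In model B$_m$ with $\Lambda_0>0$, any two of the global solutions with $h_{ik}=\delta_{ik}$ are the contracting and the expanding half of one space-time, in which all timelike and null geodesics are complete. Its metric is $C^j$ for every integer $j<\frac3{2m}-1$. It is thus always $C^2$, and it is $C^\infty$ in B$_0$.}

\textbf{The horizon.} De Sitter space is the hyperboloid $|X|^2-3aV=9$, with $X\in\mathbb R^3$ and metric $3\,da\,dV-dX^2$. Each of its halves $a>0$ and $a<0$ takes the form $dt^2-a^2dx^2$ in the coordinates $t=3\ln|a|$, $x=X/a$. They are separated by the null surface $a=0$. We put one solution on each half. The metric is then
\begin{equation}
ds^2=3\,da\,dV-dX^2-\eta_{ik}\left(3\ln|a|,\frac Xa\right)\theta^i\theta^k,\qquad\theta^i=dX^i-X^i\frac{da}{a}. \label{ext}
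\end{equation}
By (\ref{asy}) all derivatives of $\eta$ with respect to $t$ and $x$ are $O(|a|^N)$, uniformly in $x$. For bounded $X$, the factors $\theta^i\theta^k$ cost at most $|a|^{-2}$, and so does each derivative with respect to $a$ or $X$. The derivatives of order $j$ of the last term in (\ref{ext}) are therefore $O(|a|^{N-2-2j})$. Setting this term to zero at $a=0$ gives a $C^j$ metric whenever $N>2j+2$, which is the stated condition.

\textbf{Geodesics.} Consider a causal geodesic in one half, say $a>0$, with an affine parameter $\ell$ that increases with $t$. Put $k_i=\gamma_{il}\,dx^l/d\ell$. Then $\mathcal E=dt/d\ell=(\mu^2+\gamma^{il}k_ik_l)^{1/2}$, with $\mu=0$ or $1$, and
\begin{equation}
\dot k_i=-\frac{k_lk_n\,\partial_i\gamma^{ln}}{2\mathcal E},\qquad\frac{d}{dt}\left(\gamma^{il}k_ik_l\right)=-2\kappa^{il}k_ik_l. \label{geo}
\end{equation}
Since $K$ is bounded, the geodesic continues to all real $t$. At late times $K$ is positive, so $\mathcal E$ does not grow and the affine length is infinite. A comoving geodesic, $k_i=0$, also has infinite length toward $t=-\infty$.

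For the other geodesics let $\hat k^2=a^2\gamma^{il}k_ik_l$. As $t\to-\infty$, equations (\ref{geo}) give $d\ln\hat k/dt=O(a^N)$ and $\dot k_i=O(a^{N-1})$. Hence $k_i$ has a nonzero limit $\hat k_\infty n_i$, with $|n|=1$, and
\[
\dot x=\frac{n+O(a^2)}{a},\qquad x=-\frac{3n}{a}+x_0+O(a).
\]
In the coordinates of (\ref{ext}) this means
\[
X\to-3n,\qquad V\to-2\,n\cdot x_0,\qquad\frac{da}{d\ell}\to\frac{\hat k_\infty}{3},\qquad\frac{dX}{d\ell}\to\frac{\hat k_\infty}{3}\,x_0 .
\]
The normalization of the tangent vector then shows that $dV/d\ell$ also converges. So the geodesic reaches a point of the horizon with a finite transverse velocity and passes into the other half. There $|a|$ keeps growing, and the affine length is infinite as shown above.

It remains to consider causal geodesics tangent to the horizon. On $a=0$ the metric and the connection equal those of de Sitter space. These geodesics are therefore its null generators, which are complete. This finishes the proof. By continuity, the bound on the curvature invariants also holds on the horizon.

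\textbf{The original cosmological-like term.} In model A we have $N=3$, and (\ref{ext}) gives only a continuous metric. In general no $C^2$ continuation along all light rays exists. Take the divergence-free data
\[
Q_\infty=\diag\left(2,\;-1+\cos x^1,\;-1-\cos x^1\right),\qquad\rho=0,\quad\sigma=6+2\cos^2x^1 .
\]
From $\tilde K=a^3z\tilde Q$ and $z\to1/\sigma$ we get $\eta=a^3\left(2Q_\infty/\sigma+o(1)\right)$, and hence ${}^3\!R_{11}=\frac12\partial_1^2\eta_{11}+o(a^3)$. By uniqueness the solution has the symmetries of the data, so light rays along $x^1$ are geodesics. The de Sitter part of the Ricci tensor drops out when contracted twice with their tangent $\xi^\mu$, and the remaining terms containing $K$ contribute $O(1)$. Thus
\begin{equation}
R_{\mu\nu}\xi^\mu\xi^\nu=\frac{\hat k_\infty^2}{a}\left(\partial_1^2\,\frac1{3+\cos^2x^1}+o(1)\right).
\end{equation}
Along the ray $|x^1|\to\infty$ as $a\to0$, so this quantity is unbounded within a finite affine distance, although all polynomial invariants of the Riemann tensor remain bounded. Changing $\Lambda$ to that of B$_0$, with the same running gravitational constant, removes this singularity.

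\section{Conclusions}

The approach to the limiting expansion rate, the vanishing of the gravitational constant and the decay of the shear do not rely on homogeneity. They hold for solutions with the full number of free functions, and for an open set of analytic Cauchy data. Asymptotic freedom does not, however, erase the intrinsic geometry of space. It freezes it, and the curvature stays bounded exactly when the frozen geometry is flat. The nonsingular solutions therefore contain half of the free functions and are not generic. By (\ref{riem}) their Weyl tensor vanishes initially. Within this class of solutions, bounded curvature thus implies Penrose's Weyl curvature hypothesis \cite{Penrose}. A similar selection by the requirement of finite action was found for quadratic gravity in \cite{LS}.

These solutions still carry an arbitrary density profile and both graviton polarizations. For long wavelengths and $\Lambda_0>0$ they obey one curvature bound for all times, and in the models B$_m$ they form causally geodesically complete universes. The field equations hold on both sides of the horizon. On the horizon itself $\phi$ is infinite, as in \cite{Nonflat}, and the equations do not determine the data of one half from those of the other.

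We have restricted ourselves to analytic data, for which the gradient instability found in \cite{Russ} can be controlled, and we claim nothing about general smooth data. Matter with pressure and quantum fluctuations have also been left out.

\end{document}
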